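# The S-functional calculus over arbitrary real algebras, and its exact norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Gantner, Kimsey and Sabadini constructed the S-functional calculus over finite-dimensional associative real algebras with a positive anti-involution. We remove all three hypotheses and determine exactly which imaginary units can be used in the Cauchy integral. Over the octonions this gives a slice-independent calculus for every bounded para-linear operator. The 2026 calculus of Huo, Ren, Sabadini and Xu requires power-associativity, which we show forces the seven imaginary components to commute. We also compute the best constant in von Neumann's inequality for the calculus, for every coefficient algebra. It is $2$ for the quaternions, $\sqrt8$ for the octonions and $2^{n/2}$ for the Clifford algebra $\mathbb R_n$, $n\ge2$.

## 1. Previous results and what is new

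The universality theorem of [CGKS, Theorems 3.18, 3.22, 3.23] concerns a finite-dimensional associative real algebra with an anti-involution that defines a norm. For a bounded operator $T$ on a two-sided Banach module, it shows that
$$\frac1{2\pi}\int_{\partial(U\cap\mathbb C_J)}S_L^{-1}(s,T)\,ds_J\,f(s)$$
is independent of $U$ and $J$ and reproduces polynomials. The product, spectral mapping and composition theorems are proved there for Clifford algebras.

The best related results known to me are the following.

* **Complexification.** Vasilescu [V1, V2] developed a Riesz–Dunford calculus for real operators and stem functions, and related it to the quaternionic and Clifford calculi. See also [G, BB]. We use this idea, together with the stem functions of [GP].
* **Nonassociative algebras.** Cauchy formulas for functions on finite-dimensional alternative $*$-algebras are in [GP, GPR]. Huo, Ren, Sabadini and Xu [HRSX] constructed an octonionic calculus for *power-associative* para-linear operators. It depends on $J$ by definition. Its product rule is proved for real parts, under an additional sphere-invariance hypothesis. Its spectrum need not be axially symmetric, and spectral mapping fails for it.
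* **Norm estimates.** For quaternionic or Clifford contractions, splitting $f$ into intrinsic components gives von Neumann's inequality with constant equal to the dimension of the algebra. Hartz [H, §2] gives degree-dependent bounds for polynomials with operator coefficients. I know of no earlier determination of the best constant for the S-functional calculus.

Theorem A below contains the universality theorem, needs no associativity, involution or finite dimension, and has a converse. Its new ingredient is part (a); parts (b) and (c) then follow by classical arguments. Theorem B removes the power-associativity hypothesis of [HRSX] and characterizes that hypothesis. Theorems C and D give the sharp quantitative form of the universality theorem. They are new already for quaternionic matrices.

## 2. Setting and statements

### The calculus

Let $\mathcal F\neq0$ be a real Banach space with a bounded bilinear product and a unit. Nothing else is assumed. Let $\mathfrak B\ne0$ be a unital associative real Banach algebra, and let $\lambda:\mathcal F\to\mathfrak B$ be bounded and linear with $\lambda(1)=I$. We do not assume that $\lambda$ is multiplicative. In [CGKS], $\mathfrak B$ is the algebra of right-linear operators on a module and $\lambda$ is left multiplication. One may equally take all real-linear operators.

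Real-linear maps are extended complex-linearly to complexifications, where $\overline{a+ib}=a-ib$.

An *imaginary unit* is an element $J\in\mathcal F$ with $J^2=-1$. For $z=u+iv$ put $z_J=u+Jv$. Call $J$ *admissible* if
$$J(Ja)=-a\qquad(a\in\mathcal F).$$
This condition appears in the function theory of Dou, Ren and Sabadini (see [CGKS, §2]). It is automatic in associative and alternative algebras.

Let $\Omega\subset\mathbb C$ be nonempty, open and symmetric under conjugation. A *stem* is a holomorphic function $\hat f=\alpha+i\beta:\Omega\to\mathcal F_{\mathbb C}$ with $\hat f(\bar z)=\overline{\hat f(z)}$. It induces the left slice hyperholomorphic function
$$f(z_J)=\alpha(z)+J\beta(z).$$
We identify $f$ with its stem and write $\mathcal{SH}(\Omega)$ for the space of these functions, with locally uniform convergence. The *intrinsic* functions $\mathcal N(\Omega)$ are those with complex-valued stems. For intrinsic $h$, the functions $hf$ and $f\circ h$ have stems $\hat h\hat f$ and $\hat f\circ\hat h$.

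For $T\in\mathfrak B$ put
$$Q_z(T)=T^2-2(\operatorname{Re}z)T+|z|^2=(z-T)(\bar z-T).$$
The spectrum $\sigma(T)$ of $T$ in $\mathfrak B_{\mathbb C}$ is symmetric, so it is the set where $Q_z(T)$ is not invertible. The S-spectrum is the axially symmetric set of all $z_J$ with $z\in\sigma(T)$ and $J$ admissible.

Suppose $\sigma(T)\subset\Omega$. Let $\Delta$ be a bounded symmetric Cauchy domain with $\sigma(T)\subset\Delta$ and $\overline\Delta\subset\Omega$. Define
$$S_L^{-1}(z_J,T)[a]=Q_z(T)^{-1}\big(\lambda(\bar z_J\,a)-T\lambda(a)\big),$$
$$\mathcal I_{J,\Delta}(f)=\frac1{2\pi}\int_{\partial\Delta}S_L^{-1}(z_J,T)\big[(-i\,dz)_J\,f(z_J)\big].\tag{1}$$
In the associative setting this is exactly the integral of [CGKS]. Define also
$$f(T)=\frac1{2\pi i}\int_{\partial\Delta}(z-T)^{-1}\lambda(\hat f(z))\,dz,\tag{2}$$
which involves no imaginary unit and does not depend on $\Delta$.

**Theorem A.**

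(a) *If $J$ is admissible, then $\mathcal I_{J,\Delta}(f)=f(T)$ for all $f\in\mathcal{SH}(\Omega)$. In particular (1) is independent of $\Delta$ and of the admissible unit $J$. Conversely, let $\lambda$ be injective and let $J$ be an imaginary unit. If, for a single $T$, we have $\mathcal I_{J,\Delta}(a)=\lambda(a)$ for all constants $a$ and all large discs $\Delta$ centred at $0$, then $J$ is admissible.*

(b) *We have $f(T)\in\mathfrak B$ and $(\sum s^ka_k)(T)=\sum T^k\lambda(a_k)$. If $h\in\mathcal N(\Omega)$, $g\in\mathcal{SH}(\Omega')$ and $h(\Omega)\subset\Omega'$, then*
$$(hf)(T)=h(T)f(T),\qquad \sigma(h(T))=h(\sigma(T)),\qquad (g\circ h)(T)=g(h(T)).$$

(c) *Let $T$ and $\Omega$ be arbitrary. A continuous real-linear map $\Phi:\mathcal{SH}(\Omega)\to\mathfrak B$ with*
$$\Phi(a)=\lambda(a),\qquad\Phi(s)=T,\qquad\Phi(hf)=\Phi(h)\Phi(f)\quad(h\in\mathcal N(\Omega))$$
*exists if and only if $\sigma(T)\subset\Omega$. It is then unique, and $\Phi(f)=f(T)$.*

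The right calculus is obtained by passing to the opposite algebras of $\mathcal F$ and $\mathfrak B$. By (2), the two calculi agree on intrinsic functions.

### Octonionic operators

Let $e_0=1,e_1,\dots,e_7$ be the standard basis of $\mathbb O$, and let $L_j$ be left multiplication by $e_j$. A nonzero Banach $\mathbb O$-bimodule has the form $V=X\otimes\mathbb O$, with real part $X=X\otimes1$. Its bounded right *para-linear* operators are the operators
$$T=\sum_{j=0}^7T_j\otimes L_j,\qquad T_j\in B(X);$$
see [HRSX]. They form a closed subspace $\mathcal P$ of the algebra $\mathfrak B=B(V)$ of bounded real-linear operators. Such a $T$ is *power-associative* if all its composition powers $T^k$ lie in $\mathcal P$.

Every $S\in B(V)$ agrees on $X$ with a unique $S^\flat\in\mathcal P$. The regular composition is $S\circledcirc S'=(SS')^\flat$. Let $\lambda$ be left multiplication and put
$$f[T]=f(T)^\flat\in\mathcal P .$$

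**Theorem B.** *Let $T\in\mathcal P$ and $\sigma(T)\subset\Omega$.*

(a) *For every imaginary unit $J$ we have $f[T]=\mathcal I_{J,\Delta}(f)^\flat$. The map $f\mapsto f[T]$ is the unique continuous real-linear map $\mathcal{SH}(\Omega)\to\mathcal P$ with $a[T]=\lambda(a)$ and $(sf)[T]=T\circledcirc f[T]$. It satisfies $(hf)[T]=h(T)\circledcirc f[T]$ for intrinsic $h$.*

(b) *$T$ is power-associative if and only if*
$$T_iT_0^kT_j=T_jT_0^kT_i\qquad(k\ge0,\ 1\le i,j\le7).\tag{3}$$

(c) *Let $T$ be power-associative. If $\Omega$ has connected complement in the Riemann sphere, then $h[T]=h(T)$ is power-associative for every intrinsic $h$. The full product rule, spectral mapping and composition therefore hold within $\mathcal P$. On Cauchy domains with connected complement, the left calculus of [HRSX], whenever it is defined, equals $f[T]$ for every $J$.*

Condition (3) with $k=0$ says that $T_1,\dots,T_7$ commute. Thus power-associative operators form a null set among $d\times d$ octonionic matrices when $d\ge2$. Part (a) covers all of these matrices.

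### The norm of the calculus

Now let $\mathfrak B=B(H)$ for a real Hilbert space $H$, with the operator norm. For a compact symmetric set $\Sigma\subset\Omega$ put
$$\|f\|_\Sigma=\max_{z\in\Sigma}\big(\|\alpha(z)\|^2+\|\beta(z)\|^2\big)^{1/2}.$$
Recall that $\Sigma\supset\sigma(T)$ is a *complete $K$-spectral set* for $T$ if $\|G(T)\|\le K\max_\Sigma\|G\|$ for all complex matrix functions $G$ holomorphic near $\Sigma$. By Sz.-Nagy's dilation theorem, the closed unit disc is a complete $1$-spectral set for every contraction.

Define
$$\gamma(\lambda)=\sup\Big(\sum_k\langle\lambda(a_k)x,y_k\rangle^2\Big)^{1/2}\in(0,\infty].\tag{4}$$
The supremum is over $\|x\|\le1$, $\|a_k\|\le1$ and finite families $(y_k)$ with $\sum_k\langle\xi,y_k\rangle^2\le\|\xi\|^2$ for all $\xi\in H$. Equivalently, $\gamma(\lambda)=\sup_{\|x\|\le1}\pi_2(u_x^*)$, where $u_x(a)=\lambda(a)x$ and $\pi_2$ is the $2$-summing norm.

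**Theorem C.**

(a) *If $\gamma(\lambda)<\infty$ and $\Sigma$ is a complete $K$-spectral set for $T$, then*
$$\|f(T)\|\le K\gamma(\lambda)\|f\|_\Sigma .$$

(b) *Let $\dim H=\infty$, let $\Sigma$ be the closed unit disc and let $K\ge1$. For every $\mathcal F$ and $\lambda$, the best constant over all such $T$ and $f$ is exactly $K\gamma(\lambda)$. In particular, no constant exists if $\gamma(\lambda)=\infty$.*

(c) *Always $\gamma(\lambda)\le\|\lambda\|\sqrt{\dim\mathcal F}$. If $\mathcal F\subset B(H)$ is a real $C^*$-algebra containing $I$ and $\lambda$ is the inclusion, then $\gamma(\lambda)<\infty$ if and only if $\dim\mathcal F<\infty$.*

So finite dimension is unnecessary for the existence of the calculus. For $C^*$-algebras of coefficients, it is equivalent to a von Neumann inequality.

**Theorem D.** *Let $\mathcal F$ be $\mathbb H$, $\mathbb O$ or $\mathbb R_n$ with $n\ge2$, with its Euclidean norm. Let $\mathbb B$ be the closed unit ball of $\mathbb H$, of $\mathbb O$ or of the paravectors $\mathbb R^{n+1}$, respectively. Let $X$ be a real Hilbert space and let $\mathcal F$ act on $X\otimes\mathcal F$ by left multiplication. For every contraction $T$ on this space and every $f$ slice hyperholomorphic near $\mathbb B$,*
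$$\|f(T)\|\le\sqrt{\dim\mathcal F}\;\max_{s\in\mathbb B}|f(s)|.$$
*The constants $2$, $\sqrt8$ and $2^{n/2}$ are best possible. This remains true if $X$ is finite-dimensional, $f$ is a polynomial, and $T$ is an isometric quaternionic, para-linear or paravector matrix, respectively.*

## 3. Proof of Theorem A

**(a)** For any bounded real-linear map $\mu:\mathcal F\to\mathfrak B$, put
$$M(\mu)=\frac1{2\pi i}\int_{\partial\Delta}(z-T)^{-1}\mu(\hat f(z))\,dz .$$
The integrand $G$ satisfies $G(\bar z)=\overline{G(z)}$, and conjugation maps $\partial\Delta$ to itself with reversed orientation. Hence $M(\mu)$ is real, that is, $M(\mu)\in\mathfrak B$. (This is the argument of [V1, Theorem 1].) In particular $f(T)=M(\lambda)\in\mathfrak B$.

Define $\pi_J:\mathcal F_{\mathbb C}\to\mathcal F$ by $\pi_J(a+ib)=a+Jb$. Then $f(z_J)=\pi_J\hat f(z)$. If $J$ is admissible, then $\pi_J(ic)=J\pi_J(c)$, and so
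$$\pi_J(\zeta c)=\zeta_J\,\pi_J(c)\qquad(\zeta\in\mathbb C,\ c\in\mathcal F_{\mathbb C}).\tag{5}$$
Write $c=-i\hat f(z)\,dz$. By (5), the integrand of (1) is
$$Q_z(T)^{-1}\big(\lambda\pi_J(\bar zc)-T\,\lambda\pi_J(c)\big).$$
Put $\lambda'(a)=\lambda(Ja)$. For every $b\in\mathcal F_{\mathbb C}$ we have $\lambda\pi_J(b)=\operatorname{Re}\lambda(b)+\operatorname{Im}\lambda'(b)$. The elements $Q_z(T)^{-1}$ and $T$ are real, and $Q_z(T)^{-1}(\bar z-T)=(z-T)^{-1}$. Therefore
$$\mathcal I_{J,\Delta}(f)=\operatorname{Re}M(\lambda)+\operatorname{Im}M(\lambda')=f(T).$$

For the converse, integrate over $z=Re^{i\theta}$. There $-i\,dz=z\,d\theta$ and $Q_z(T)^{-1}=R^{-2}(I+O(1/R))$. Bilinearity alone gives
$$(e^{-i\theta})_J\big((e^{i\theta})_J\,a\big)=\cos^2\theta\;a-\sin^2\theta\;J(Ja).$$
Hence $\mathcal I_{J,\Delta}(a)\to\frac12\lambda(a-J(Ja))$ as $R\to\infty$. If this limit is $\lambda(a)$ and $\lambda$ is injective, then $J(Ja)=-a$.

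**Lemma 1.** *Finite sums $\sum r_ka_k$, with $a_k\in\mathcal F$ and $r_k$ real rational functions without poles in $\Omega$, are dense in $\mathcal{SH}(\Omega)$.*

*Proof.* Exhaust $\Omega$ by symmetric compact sets $E$ such that every bounded component of $\mathbb C\setminus E$ meets $\mathbb C\setminus\Omega$. Riemann sums for Cauchy's formula approximate $\hat f$ uniformly on $E$ by sums $\sum(\zeta_k-z)^{-1}c_k$ with $\zeta_k\notin E$. By Runge's theorem, each scalar factor can be replaced by a rational function $\rho_k$ without poles in $\Omega$.

Now replace the approximant $G$ by $\frac12\big(G(z)+\overline{G(\bar z)}\big)$. This operation fixes $\hat f$. If $\rho_k=r+ir'$ with $r,r'$ real rational functions and $c_k=a+ib$, it turns $\rho_kc_k$ into $ra-r'b$. ∎

**(b)** The map (2) is continuous in $f$. For intrinsic $h$, the element $h(T)$ is given by the Riesz–Dunford calculus in $\mathfrak B_{\mathbb C}$, and $(ha)(T)=h(T)\lambda(a)$. This gives the formula for polynomials and the spectral mapping theorem. It also gives the product and composition rules when $f$ and $g$ have the form $ra$. Lemma 1 and continuity give the general case.

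**(c)** Existence is (b). Conversely, let $\Phi$ be given and let $z\notin\Omega$. The real polynomial $(\zeta-z)(\zeta-\bar z)$ is invertible in $\mathcal N(\Omega)$. Hence its image $Q_z(T)$ is invertible, and so $\sigma(T)\subset\Omega$. The conditions on $\Phi$ force $\Phi(ra)=r(T)\lambda(a)$ for real rational $r$ without poles in $\Omega$. Lemma 1 gives uniqueness. ∎

## 4. Proof of Theorem B

**(a)** The octonions are alternative, so every imaginary unit is admissible. The integral formula follows from Theorem A(a). Since $f[T]$ and $f(T)$ agree on $X$,
$$(hf)[T]=(h(T)f(T))^\flat=h(T)\circledcirc f[T].$$

Let $\Psi$ be another map with the stated properties. Let $r=p/q$, where $p,q$ are real polynomials and $q$ has no zeros in $\Omega$. For $x\in X$,
$$q(T)\Psi(ra)x=\Psi(pa)x=p(T)\lambda(a)x .$$
As $q(T)$ is invertible, $\Psi(ra)=(ra)[T]$. Lemma 1 gives uniqueness.

**(b)** Alternativity gives $L_iL_j+L_jL_i=-2\delta_{ij}$ for $1\le i,j\le7$. A product of between one and four distinct $L_j$ anticommutes with some $L_k$. Indeed, take $L_k$ to be a factor if the length is even, and a non-factor if it is odd. Such a product therefore has trace zero. It follows that
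$$I,\qquad L_j\ \ (j\ge1),\qquad L_iL_j\ \ (1\le i<j)$$
are orthogonal for the trace inner product, and hence linearly independent.

Since $\mathcal P$ is closed, the Neumann series shows that $T$ is power-associative if and only if $(t-T)^{-1}\in\mathcal P$ for all large real $t$. Put $R=(t-T_0)^{-1}$. Expanding in $1/t$ shows that (3) is equivalent to
$$T_iRT_j=T_jRT_i\qquad(i,j\ge1,\ t\text{ large}).\tag{6}$$

Suppose $(t-T)^{-1}=\sum_{j=0}^7Z_j\otimes L_j$. Multiply on the left by $t-T$ and compare the coefficients of $L_j$ and $L_iL_j$. This gives
$$Z_j=RT_jZ_0,\qquad T_iZ_j=T_jZ_i\qquad(i,j\ge1).$$
Hence $(T_iRT_j-T_jRT_i)Z_0=0$. Since $tZ_0\to I$, the operator $Z_0$ is invertible for large $t$, and (6) follows.

Conversely, (6) implies that the operators $C_j=RT_j$, $j\ge1$, commute. So $C=\sum_{j\ge1}C_j\otimes L_j$ satisfies $C^2=-\sum_{j\ge1} C_j^2\otimes I$. For large $t$,
$$(t-T)^{-1}=(I-C)^{-1}(R\otimes I)=(I+C)\Big(\big(I+\textstyle\sum_{j\ge1} C_j^2\big)^{-1}R\otimes I\Big)\in\mathcal P .$$

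**(c)** By Runge's theorem, real polynomials are dense in $\mathcal N(\Omega)$. So $h(T)^k=(h^k)(T)\in\mathcal P$ for all $k$. With (a) and Theorem A(b), this proves the first two assertions.

For the last one we recall the construction of [HRSX]. Write $S\odot a=(S\lambda(a))^\flat$ for $S\in\mathcal P$. This is right multiplication by $a$ in $\mathcal P\cong B(X)\otimes\mathbb O$. Let $R_s$ be right multiplication by $s$ on $V$. The hypotheses of [HRSX] include invertibility of $R_{z_J}-T$ for all $z$ outside the symmetric Cauchy domain $\Delta$. Put $G(z)=((R_{z_J}-T)^{-1})^\flat$. For $f=\sum f_je_j$ with intrinsic $f_j$, their operator is
$$\sum_j\Big(\frac1{2\pi}\int_{\partial\Delta}G(z)\odot(-if_j(z)\,dz)_J\Big)\odot e_j.\tag{7}$$
They prove that $G(z)=\sum_kT^k\odot z_J^{-k-1}$ for large $|z|$.

Suppose $\mathbb C\setminus\Delta$ is connected. Then $G$ is defined and real-analytic on a connected symmetric open set $W\supset\mathbb C\setminus\Delta$. On $W$ put
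$$A=\tfrac12\big(G(z)+G(\bar z)\big),\qquad B=-\tfrac12\big(G(z)-G(\bar z)\big)\odot J,$$
so that $G=A+B\odot J$. For large $|z|$ the series gives
$$(z-T)(A+iB)=(A+iB)(z-T)=I.$$
By analytic continuation this holds on all of $W$. Thus $\sigma(T)\subset\Delta$. Moreover $f_j(T)\in\mathcal P$, because $A$ and $B$ take values in $\mathcal P$.

By alternativity, the inner integral in (7) equals $\operatorname{Re}f_j(T)+(\operatorname{Im}f_j(T))\odot J=f_j(T)$, where real and imaginary parts refer to the complexification. So (7) equals $\sum_j(f_j(T)\lambda(e_j))^\flat=f[T]$. ∎

**Remark.** For general $T$, the factor $h(T)$ in Theorem B(a) cannot be replaced by $h[T]$. Take $T=T_1\otimes L_1+T_2\otimes L_2+I\otimes L_4$, where the associator $[e_1,e_2,e_4]$ is nonzero. Since the associator is alternating, in $B(X)\otimes\mathbb O$ we have
$$(T\circledcirc T)\circledcirc T-T\circledcirc(T\circledcirc T)=(T_1T_2-T_2T_1)\otimes[e_1,e_2,e_4].$$
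If $T_1$ and $T_2$ do not commute, no calculus for $T$ with values in $\mathcal P$ can be $\circledcirc$-multiplicative, even on real polynomials.

## 5. Proof of Theorem C

We use three standard facts about $2$-summing operators [DJT, Chapters 2 and 4].

1. (Pietsch.) If $v:H\to E$ is $2$-summing, there is a probability measure $\nu$ on the unit ball of $H$, with its weak topology, such that $\|vy\|^2\le\pi_2(v)^2\int\langle y,b\rangle^2d\nu(b)$.
2. Between Hilbert spaces, $\pi_2$ is the Hilbert–Schmidt norm.
3. The identity of an $N$-dimensional normed space has $2$-summing norm $\sqrt N$.

**(a)** Write $\gamma=\gamma(\lambda)$ and fix a unit vector $x$. Apply Pietsch's theorem to $u_x^*$. The covariance operator of $\nu$ has trace at most $1$. Its positive square root $P$ therefore has Hilbert–Schmidt norm at most $1$, and
$$|\langle\lambda(a)x,y\rangle|\le\gamma\|a\|\,\|Py\|.\tag{8}$$
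In particular $\lambda(a)x\perp\ker P$.

Choose an orthonormal basis $(y_k)$ of $(\ker P)^\perp$ with $Py_k=p_ky_k$. Then $p_k>0$ and $\sum p_k^2\le1$. Put $\ell_k(a)=\langle\lambda(a)x,y_k\rangle/p_k$. Testing (8) on finite sums $y=\sum t_ky_k/p_k$ gives
$$\sum_k\ell_k(a)^2\le\gamma^2\|a\|^2.$$
Also $\lambda(a)x=\sum_k\ell_k(a)\,p_ky_k$, uniformly for $a$ in bounded sets.

Inserting this in (2) yields
$$f(T)x=\sum_kg_k(T)(p_ky_k),\qquad g_k=\ell_k\circ\hat f .$$
On $\Sigma$ we have
$$\sum_k|g_k|^2=\sum_k\big(\ell_k(\alpha)^2+\ell_k(\beta)^2\big)\le\gamma^2\|f\|_\Sigma^2 .$$
So every finite row $(g_1(T),\dots,g_m(T))$ has norm at most $K\gamma\|f\|_\Sigma$. The column $(p_ky_k)_k$ has norm at most $1$. This proves (a).

**(b)** Fix $x$, $a_1,\dots,a_m$ and $y_1,\dots,y_m$ as in (4). The map $\mathbb R^m\to H$ sending the $k$-th basis vector to $y_k$ is a contraction. By the singular value decomposition it is a convex combination of isometries. The expression in (4) is convex in $(y_k)$, so we may assume that the $y_k$ are orthonormal.

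After changing signs and discarding zero terms, assume $c_k=\langle\lambda(a_k)x,y_k\rangle>0$. Put $c=(\sum c_k^2)^{1/2}$ and let $0<\varepsilon<1$.

*The function.* Divide the unit circle into symmetric pairs of arcs, the $k$-th pair having normalized measure $c_k^2/c^2$. Choose conjugation-invariant continuous functions $0\le\psi_k\le1$, supported in the interior of the $k$-th pair, with $\|\psi_k\|_{L^2}>(1-\varepsilon)c_k/c$.

The Fejér means of $\psi_k^2$ are nonnegative even trigonometric polynomials, and they converge uniformly to $\psi_k^2$. By the Fejér–Riesz theorem they are squared moduli of real polynomials. We thus obtain real polynomials $\varphi_k$ with
$$\sum_k|\varphi_k|\le1+\varepsilon\ \text{ on the circle},\qquad\|\varphi_k\|_{L^2}\ge(1-\varepsilon)c_k/c .$$
After multiplying them by suitable powers of $z$, we may assume that they vanish at $0$ and have no monomial in common. By subharmonicity, the first bound holds on the closed disc. So $f=\sum\varphi_ka_k$ satisfies $\|f\|_\Sigma\le1+\varepsilon$.

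*The operator.* Write $\varphi_k=\sum_{j=1}^M\varphi_{kj}z^j$. The coefficient vectors of the $\varphi_k$ are orthogonal in $\mathbb R^M$. Since $\dim H=\infty$, there are orthonormal vectors $v_0,\dots,v_M\in H$ with
$$\sum_{j=1}^M\varphi_{kj}v_j=\|\varphi_k\|_{L^2}\,y_k\qquad\text{for all }k.$$
Define
$$T\xi=K\langle\xi,v_1\rangle v_0+\sum_{j=2}^M\langle\xi,v_j\rangle v_{j-1}.$$
Let $S$ multiply $v_0$ by $K$ and fix $v_0^\perp$. Then $S^{-1}TS$ is a contraction and $\|S\|\|S^{-1}\|=K$. So the closed disc is a complete $K$-spectral set for $T$.

For $1\le j\le M$ we have $\langle T^j\xi,v_0\rangle=K\langle\xi,v_j\rangle$. Therefore
$$\langle f(T)x,v_0\rangle=K\sum_k\|\varphi_k\|_{L^2}\,c_k\ge K(1-\varepsilon)c .$$
Let $\varepsilon\to0$ and take the supremum in (4). This proves (b).

**(c)** The first assertion follows from fact 3 and $\|u_x\|\le\|\lambda\|$.

Now let $\mathcal F$ be a real $C^*$-algebra with $\gamma=\gamma(\lambda)<\infty$. Suppose that $a_1,\dots,a_N\in\mathcal F$ are positive, have norm one and satisfy $a_ja_k=0$ for $j\ne k$, where $N$ is a power of $2$. Choose unit vectors $x_k\in\overline{a_kH}$ with $\langle a_kx_k,x_k\rangle>1-\varepsilon$. They are orthonormal. For a Hadamard matrix $(w_{jk})$ put
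$$x=N^{-1/2}\sum_kx_k,\qquad b_j=\sum_kw_{jk}a_k,\qquad y_j=N^{-1/2}\sum_kw_{jk}x_k .$$
Then $\|b_j\|=1$, the $y_j$ are orthonormal, and $\langle b_jx,y_j\rangle>1-\varepsilon$. Letting $\varepsilon\to0$ gives $N\le\gamma^2$.

So orthogonal families of nonzero positive elements have bounded size. By the continuous functional calculus, every self-adjoint element has finite spectrum. Moreover $I$ is a finite orthogonal sum of minimal projections $q_i$, and the self-adjoint part of $q_i\mathcal Fq_i$ is $\mathbb Rq_i$.

For $0\neq a\in q_i\mathcal Fq_j$, the elements $aa^*$ and $a^*a$ are thus positive multiples of $q_i$ and $q_j$. Consequently each $q_j\mathcal Fq_j$ is a real Banach division algebra, of dimension at most $4$ by the Gelfand–Mazur theorem. The map $b\mapsto a^*b$ embeds $q_i\mathcal Fq_j$ in it. Hence $\dim\mathcal F<\infty$. ∎

## 6. Proof of Theorem D

Put $N=\dim\mathcal F$. In this section $J$ ranges over the imaginary units in $\mathbb B$. For these, $|\zeta_Ja|=|\zeta||a|$.

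**Upper bound.** Left multiplication by each standard basis element is an isometry. By fact 2, $\gamma(\lambda)=\sqrt N$. The parallelogram law gives
$$|\alpha(z)|^2+|\beta(z)|^2=\tfrac12\big(|f(z_J)|^2+|f(\bar z_J)|^2\big).$$
Now apply Theorem C(a) with $K=1$.

**Lower bound.** We treat $\mathbb H$ as $\mathbb R_2$, while allowing all its imaginary units $J$. For $\mathbb O$ we set $n=7$.

Call an operator on $\mathbb R^d\otimes\mathcal F$ *elementary* if it is orthogonal and has the form $\sum_{j=0}^nT_j\otimes L_j$. Here the $T_j$ are real matrices and $L_j$ is left multiplication by $e_j$. Real orthogonal matrices are elementary. So are diagonal matrices with entries among the $\pm L_j$, and their inverses. We must show that $\sqrt N$ is the best constant for elementary operators. Complexification does not change Hilbert operator norms, so we may test on complex vectors.

**Step 1.** *There exist an integer $d$, a product $D$ of elementary diagonal operators, an orthonormal basis $h_1,\dots,h_d$ of $\mathbb R^d$, a unit vector $x\in\mathbb R^d\otimes\mathcal F_{\mathbb C}$, and elements $b_1,\dots,b_d\in\mathcal F_{\mathbb C}$ such that*
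$$\lambda(b_k)x\in D(h_k\otimes\mathcal F_{\mathbb C}),\qquad|\pi_J(b_k)|=1\ \text{ for all }J,\qquad\sum_k\|\lambda(b_k)x\|^2=N.\tag{9}$$

*Clifford algebras.* Let $m$ be the largest even integer not exceeding $n$, and let $d=2^m$. Index the standard basis $(\delta_B)$ of $\mathbb R^d$ by the subsets $B\subset\{1,\dots,m\}$.

Write $e_Ae_B=\chi(A,B)e_Be_A$. The sign $\chi$ is a bicharacter of $(\mathbb Z/2)^m$. It is nondegenerate, because $\mathbb R_m$ has centre $\mathbb R$ for even $m$. Hence the vectors
$$h_A=d^{-1/2}\sum_B\chi(A,B)\delta_B$$
form an orthonormal basis.

If $n$ is even, put $c=1$. If $n$ is odd, then $\omega=e_1\cdots e_n$ is central and $\omega^2=\pm1$. In that case choose $\tau\in\{\omega,i\omega\}$ with $\tau^2=1$ and put $c=(1+\tau)/\sqrt2$, so that $c^2=\sqrt2\,c$. In both cases $c$ is central, $|c|=1$ and $d\,|c^2|^2=N$.

Set
$$b_A=ce_A,\qquad x=d^{-1/2}\sum_B\delta_B\otimes ce_B,\qquad D(\delta_B\otimes a)=\delta_B\otimes e_Ba.$$
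The operator $D$ is a product of $m$ elementary diagonal operators, and
$$\lambda(b_A)x=D(h_A\otimes c^2e_A).$$
This gives the first and third conditions in (9).

Finally, $\pi_J(b_A)$ is one of $e_A$, $(1+\omega)e_A/\sqrt2$ and $(1+J\omega)e_A/\sqrt2$. Each has norm one. In the last case this is because $J\omega$ is a unit element of grade $n-1>0$.

*Octonions.* Index the standard basis by $(\mathbb Z/2)^3$ so that $e_Ae_B=\pm e_{A+B}$. Define $g_Be_A=(-1)^{A\cdot B}e_A$.

For $B\ne0$, the $e_A$ with $A\cdot B=0$ span a quaternion subalgebra, with basis $1,e_i,e_j,e_k$ and $e_ie_j=e_k$. The operator $-L_iL_jL_k$ is the identity on this subalgebra. Left multiplication by any other basis element anticommutes with $-L_iL_jL_k$ and maps the subalgebra onto its orthogonal complement. Hence $g_B=-L_iL_jL_k$.

It follows that $D=\operatorname{diag}(g_B)$ is a product of three elementary diagonal operators. Take $d=8$ and
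$$b_A=e_A,\qquad x=8^{-1/2}\sum_B\delta_B\otimes1,\qquad h_A=8^{-1/2}\sum_B(-1)^{A\cdot B}\delta_B.$$
Then $\lambda(b_A)x=D(h_A\otimes e_A)$, and (9) holds.

**Step 2: a product of elementary operators.** Choose distinct angles $\theta_k\in(0,\pi)$ and put $z_k=e^{i\theta_k}$. Let $R$ be the real orthogonal operator on $\mathbb R^2\otimes\mathbb R^d$ that rotates $\mathbb R^2\otimes h_k$ by $\theta_k$. On $\mathbb R^2\otimes\mathbb R^d\otimes\mathcal F$ put $U=DRD^{-1}$, where each operator acts trivially on the remaining tensor factor. Thus $U$ is a product of elementary operators. Let $P_w$ be the spectral projection of its complexification at $w$.

For $|w|=1$ put $\phi_w(z)=(1+\bar wz)/2$. Let $f_r$ be the polynomial with stem
$$\hat f_r=\sum_k\big(\phi_{z_k}^{\,r}\,b_k+\phi_{\bar z_k}^{\,r}\,\overline{b_k}\big).$$
On the closed disc $|\phi_w|\le1$, with equality only at $w$. The $2d$ points $z_k,\bar z_k$ are distinct. By (5), (9) and the identity $\pi_J(\bar b)=\pi_{-J}(b)$,
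$$\max_{\mathbb B}|f_r|\le\max_{|z|\le1}\sum_k\big(|\phi_{z_k}(z)|^r+|\phi_{\bar z_k}(z)|^r\big)\longrightarrow1\qquad(r\to\infty).\tag{10}$$

Let $\eta=(1,-i)/\sqrt2$. It is an eigenvector of the rotation by $\theta$ with eigenvalue $e^{i\theta}$, and $\eta\perp\bar\eta$. By (9), the vector $\eta\otimes\lambda(b_k)x$ lies in the range of $P_{z_k}$. Each $P_{\bar z_k}$ annihilates every vector of the form $\eta\otimes\xi$. Since $\phi_w(U)^r\to P_w$,
$$f_r(U)(\eta\otimes x)\longrightarrow\sum_k\eta\otimes\lambda(b_k)x .$$
The summands are orthogonal, so by (9) the limit has norm $\sqrt N$. Hence
$$\liminf_{r\to\infty}\|f_r(U)\|\ge\sqrt N.\tag{11}$$

**Step 3: a single elementary operator.** Write $U=W_q\cdots W_1$ with each $W_j$ elementary. The cyclic block operator
$$T(\xi_1,\dots,\xi_q)=(W_q\xi_q,\,W_1\xi_1,\dots,W_{q-1}\xi_{q-1})$$
is elementary, and $T^q$ is block diagonal with first block $U$.

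Put $g_r(s)=f_r(s^q)$. Then $g_r(T)=f_r(T^q)$ has $f_r(U)$ as a direct summand. Since $s\mapsto s^q$ maps $\mathbb B$ into itself, $\max_{\mathbb B}|g_r|\le\max_{\mathbb B}|f_r|$. By (10) and (11), no constant smaller than $\sqrt N$ works for this one matrix $T$. ∎
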